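# An Optimal Limit on the Brans-Dicke Parameter in an Accelerating Universe

Claude

*Autonomous unpublished manuscript*

## 1 Prelude

In generalized Brans-Dicke (BD) theory [Brans and Dicke, 1961; Bergmann, 1968; Wagoner, 1970] the gravitational constant is the inverse of a scalar field $\phi$, and the BD parameter $\omega$ is a free function of $\phi$. This field can accelerate the Universe without dark energy, but the usual examples have negative $\omega$ of order unity [Banerjee and Pavón, 2001; Banerjee and Ganguly, 2009]. For a light unscreened field, the Cassini experiment requires $\omega>4\times10^{4}$ today [Bertotti et al, 2003]. This does not settle the matter, since $\omega$ may have been smaller in the past.

Chakraborty [2009, chapter 8] and Chakraborty and Debnath [2009] looked for acceleration with large $\omega$ among power law solutions. They used a barotropic fluid and generalized Chaplygin gas (GCG), with and without a potential $V(\phi)$. They found large $\omega$ in closed models, and left the agreement with the solar system limit partly unsolved.

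Several related results are known. Levin [1995] gave the pointwise condition on $\omega(\phi)$ for an empty flat Universe to accelerate, and showed that weak bursts occur with $\omega>0$. Esposito-Farèse and Polarski [2001] and Gannouji et al [2006] reconstructed the theory from a prescribed $H(z)$. For $V=0$ and the flat $\Lambda$CDM history, they found that $\phi$ vanishes at $z\approx0.66$. Wang et al [2012] excluded self-acceleration for chameleon-screened fields, and Lombriser and Lima [2017] found the least running of the Planck mass that self-acceleration needs. Sapone and Arratia [2026] obtained, for a given $H(z)$, the least coupling of quintessence to dark matter that gives an apparent phantom crossing. To our knowledge, the largest $\omega$ compatible with a period of acceleration has not been determined.

In this work we determine it, without assuming any form for $a(t)$, $\phi(t)$ or $\omega(\phi)$. We need only an upper limit on the deceleration parameter and a lower limit on the pressure. The simplest case is a flat or closed Universe with $V=0$, $\rho\ge0$, $p\ge0$ and present value $\omega_0>0$. If $\ddot a\ge0$ since the redshift $z<1.61$, then either $\ln(1+z)<(2\omega_0+3)^{-1/2}$, or

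$$\omega(z)\le\frac{\left[1+4\ln(1+z)-3z\right]^2}{2\left[3z-2\ln(1+z)\right]\left[2\ln(1+z)-z\right]} .$$

At each such redshift equality is reached by a flat dust model in which $\omega\to\infty$ today. The general form of the limit allows any non-increasing potential, and it covers GCG. A separate inequality covers arbitrary potentials and open models.

Our method is to integrate the field equations against a solution of an adjoint linear system, as in optimal control theory. The linear structure behind it is that of equation (5.2) of Esposito-Farèse and Polarski [2001]. Energy conditions were used to limit the duration of acceleration in models with extra dimensions by Wesley [2008].

## 2 Field Equations

For the Friedmann-Robertson-Walker metric, with $8\pi G_0=c=1$ and $H=\dot a/a$, the equations of self-interacting BD theory are

$$3\frac{\dot a^2+k}{a^2}=\frac{\rho}{\phi}-3H\frac{\dot\phi}{\phi}+\frac{\omega}{2}\frac{\dot\phi^2}{\phi^2}+\frac{V}{2\phi}, \tag{1}$$

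$$2\frac{\ddot a}{a}+\frac{\dot a^2+k}{a^2}=-\frac{p}{\phi}-\frac{\omega}{2}\frac{\dot\phi^2}{\phi^2}-2H\frac{\dot\phi}{\phi}-\frac{\ddot\phi}{\phi}+\frac{V}{2\phi}, \tag{2}$$

$$\dot\rho+3H(\rho+p)=0. \tag{3}$$

The wave equation for $\phi$ follows from these wherever $\dot\phi\ne0$. We take $a,\phi$ to be $C^2$, $\rho,\omega,V$ to be $C^1$, and $p$ continuous. Throughout we assume expansion, $H>0$, and the absence of ghosts, $\phi>0$ and $2\omega+3>0$.

Let $t_0$ be the end of the period under study, which we call the present. A prime denotes differentiation with respect to

$$\tau=\ln(1+z)=\ln\frac{a(t_0)}{a(t)},\qquad 0\le\tau\le\tau_1 .$$

Thus $\tau$ increases into the past, and the period lasts $\tau_1$ e-folds. With $q=-a\ddot a/\dot a^2$, we define

$$u=\frac{\dot\phi}{2H\phi},\qquad r=1+u,\qquad \Sigma=\frac{2\omega+3}{3}u^2,\qquad \kappa=\frac{k}{\dot a^2},$$

$$\mu=\frac{\rho+V/2}{3\phi H^2},\qquad P=\frac{p-V/2}{3\phi H^2},\qquad \lambda=-\frac{1}{3H^2}\frac{dV}{d\phi}.$$

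Equation (1) becomes

$$\mu+\Sigma=r^2+\kappa. \tag{4}$$

Using $\ddot\phi/\phi=2H^2[-u'-(1+q)u+2u^2]$ and equation (4), equation (2) becomes

$$u'=-qr+2\Sigma+\tfrac12(\mu+3P). \tag{5}$$

Equation (3) and the definition of $\kappa$ give

$$\mu'=(2r-1-2q)\mu+3P+\lambda u,\qquad \kappa'=-2q\kappa. \tag{6}$$

Differentiating equation (4), we get

$$\Sigma'=2(2r-q)\Sigma-u(\mu-3P+\lambda). \tag{7}$$

We also need the evolution of $\omega$. Put

$$\epsilon=\sqrt{\frac{3}{2\omega+3}},\qquad \chi=\frac{u}{\epsilon},$$

so that $\Sigma=\chi^2$, and $\omega>0$ means $\epsilon<1$. Where $u\neq0$, equation (7) gives $\chi'=(2r-q)\chi-\frac{\epsilon}{2}(\mu-3P+\lambda)$. Substituting this and equation (5) in $u'=\epsilon'\chi+\epsilon\chi'$, we find

$$\chi\epsilon'=-q-2\epsilon\chi+2(1-\epsilon^2)\chi^2+\tfrac12(1+\epsilon^2)\mu+\tfrac32(1-\epsilon^2)P+\tfrac12\epsilon^2\lambda . \tag{8}$$

## 3 Model with Non-increasing Potential

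Let $Q(\tau)$ and $\gamma(\tau)$ be given continuous functions on $[0,\tau_1]$, and put $b=(1+3\gamma)/2$. We assume:

- **(A1)** $q\le Q$, where $-2\le Q<b\le1$.
- **(A2)** $\rho+V/2\ge0$, $\;p-V/2\ge\gamma(\rho+V/2)$ and $dV/d\phi\le0$.
- **(A3)** Either $k=0$, or $k=1$ and $b\ge0$.

In general relativity, a flat Universe whose source has equation of state parameter $\gamma$ has $q=b$. So $Q<b$ says that the Universe accelerates more than its sources can explain, and the excess is due to the BD field. The condition $b\le1$ does not exclude stiff fluids, since $\gamma$ is only a lower limit. The allowed potentials include zero, constants, inverse powers and decaying exponentials.

Write $\Pi=P-\gamma\mu$ and

$$\nu=\mu-\kappa=r^2-\Sigma=1+2u-\tfrac23\omega u^2 .$$

The assumptions make $\mu$, $\Pi$, $\lambda$, $\kappa$ and $b\kappa$ non-negative. Equations (5) and (6) now read

$$u'=-qr+2r^2-(2-b)\nu+b\kappa+\tfrac32\Pi, \tag{9}$$

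$$\nu'=2(u+b-q)\nu+2(u+b)\kappa+3\Pi+\lambda u. \tag{10}$$

Where $u\ne0$ and $\epsilon\le1$, equation (8) gives

$$\chi\epsilon'\ge-Q-2\epsilon\chi+2(1-\epsilon^2)\chi^2+c\mu,\qquad c=b+(1-b)\epsilon^2\ge b, \tag{11}$$

with equality if $q=Q$ and $\Pi=\lambda=0$. By equation (4),

$$\mu=1+\kappa+2\epsilon\chi-(1-\epsilon^2)\chi^2. \tag{12}$$

### 3.1 The Comparison Functions

Define $A(\tau)$, $F(\tau)$ and $B=1-A+F$ by the linear equations

$$A'=2A+(b-Q)B,\qquad F'=(2-b)B-2(1-Q)F,\qquad A(0)=F(0)=0. \tag{13}$$

These functions depend only on $Q$ and $b$. Since $B(0)=1$, equations (13) show that $A$ and $F$ are positive for $\tau>0$, up to and including the first zero of $B$. The combination $g=B-2F=1-A-F$ satisfies

$$g'=Qg-2,\qquad g(0)=1,\qquad F'=(2-b)g+2(1-b+Q)F. \tag{14}$$

Now consider

$$\ell=gr+F\nu-1=-A+Bu-\tfrac23\omega Fu^2 . \tag{15}$$

We differentiate the first expression using equations (9), (10) and (14). The terms in $g\nu$ cancel, leaving

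$$\ell'=(Q-q)(gr+2F\nu)+2r(gr+F\nu-1)+\kappa(bB+2Fu)+\tfrac32B\Pi+F\lambda u .$$

Since $gr+2F\nu=\ell+1+F\nu$, this is

$$\ell'=(2r+Q-q)\,\ell+(Q-q)(1+F\nu)+\kappa(bB+2Fu)+\tfrac32B\Pi+F\lambda u . \tag{16}$$

### 3.2 Case I: $\dot\phi\ge0$ at Present

Here we restrict $\tau$ to an interval, starting at $0$, on which $B>0$.

**Step 1.** At a zero of $u$, equations (4) and (5) give

$$u'\ge-Q+2\Sigma+b\mu\ge-Q+b(1+\kappa)\ge b-Q>0 .$$

Since $u(0)\ge0$, it follows that $u>0$ for all $\tau>0$.

Equation (10) then gives $\nu'\ge2(u+b-q)\nu$. So once $\nu$ is non-negative it remains so as $\tau$ increases. Let $\tau_m$ be the first point at which $\nu\ge0$, with $\tau_m=\infty$ if there is none. For $k=0$ we have $\nu=\mu\ge0$ and $\tau_m=0$.

**Step 2.** Suppose $\tau_m>0$, so that $k=1$ and $b\ge0$. For $0<\tau\le\tau_m$ we have $\nu\le0$, that is, $\chi\ge r=1+\epsilon\chi$. Hence $\epsilon<1$ and $\chi\ge1/(1-\epsilon)$. Dropping the term $c\mu\ge0$ from equation (11), we get

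$$\epsilon'\ge-\frac{Q}{\chi}+2(1-\epsilon^2)\chi-2\epsilon .$$

For $\chi\ge1/(1-\epsilon)$, the $\chi$-derivative of the right hand side is

$$\frac{Q}{\chi^2}+2(1-\epsilon^2)\ge-2(1-\epsilon)^2+2(1-\epsilon^2)\ge0 .$$

We may therefore replace $\chi$ by $1/(1-\epsilon)$, which gives $(1-\epsilon)'\le Q(1-\epsilon)-2$. Since $1-\epsilon<1=g(0)$, comparison with equation (14) yields $1-\epsilon\le g$.

The number $x=\epsilon/(1-\epsilon)$ satisfies $1+2x-\frac23\omega x^2=0$. Therefore

$$-A+Bx-\tfrac23\omega Fx^2=\frac{g}{1-\epsilon}-1\ge0\qquad(0<\tau\le\tau_m). \tag{17}$$

**Step 3.** If $\tau_m=0$, then $\ell(\tau_m)=u(0)\ge0$. If $0<\tau_m<\infty$, then $\nu(\tau_m)=0$, so $u=x$ there and equation (17) gives $\ell(\tau_m)\ge0$. For $\tau\ge\tau_m$ the last four terms of equation (16) are non-negative. Hence $\ell\ge0$ for $\tau\ge\tau_m$.

By Steps 2 and 3, at every $\tau>0$ the quadratic $-A+Bx-\frac23\omega Fx^2$ is non-negative for some real $x$. If $\omega>0$, its discriminant $B^2-\frac83\omega AF$ must be non-negative. If $\omega\le0$, this inequality holds trivially. We have proved:

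**Result 1.** *Assume (A1)–(A3) and $\dot\phi(t_0)\ge0$. For every $\tau\in(0,\tau_1]$ such that $B>0$ on $[0,\tau]$,*

$$\omega(\tau)\le W(\tau)\equiv\frac{3B^2}{8AF}. \tag{18}$$

*If $B$ has a first zero $\tau_c\le\tau_1$, then by continuity $\omega(\tau_c)\le0$.*

### 3.3 Solutions Reaching the Limit

Suppose that $B>0$ on $[0,\tau_1]$ and that

$$\frac{A}{F}\le1+\frac{4A}{B}\qquad\text{at }\tau=\tau_1 . \tag{19}$$

We put $k=V=0$, $q=Q$ and $p=\gamma\rho$. Equations (9) and (10) reduce to

$$u'=-Qr+2r^2-(2-b)\mu,\qquad \mu'=2(u+b-Q)\mu . \tag{20}$$

We solve these from $\tau_1$ towards $0$, starting with

$$u=\frac{2A}{B},\qquad \mu=1+\frac{4A}{B}-\frac{A}{F}\ge0 .$$

These data give $\Sigma=r^2-\mu=\frac13(2W+3)u^2>0$ and $\ell=0$ at $\tau_1$.

As long as $u>0$, the solution has three properties. First, $\mu\ge0$ by equation (20). Secondly, $\ell=0$ by equation (16). Thirdly, equation (7) gives

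$$\Sigma'=2(2r-Q)\Sigma-2(1-b)u\mu\le2(2r-Q)\Sigma ,$$

so $\Sigma$ stays positive as $\tau$ decreases.

The function $u$ cannot vanish at any $\tau>0$, because $u=0$ would give $\ell=-A-F\Sigma<0$. It cannot blow up either. Indeed $\ell=0$ gives $\mu=(1-gr)/F$, so on compact subintervals of $(0,\tau_1]$ we have $u'=2r^2+O(r)$, which is positive for large $u$. Near $\tau=0$ we have $g>0$, and $\ell=0$ gives $1<r\le1/g$. Thus $u\to0$ as $\tau\to0$, while $\mu<r^2$ stays bounded. The solution therefore extends to $\tau=0$, with $\Sigma(0)>0$.

We now define $H$, $\phi$, $\rho$ and $\omega$ by

$$H'=(1+Q)H,\qquad \phi'=-2u\phi,\qquad \rho=3\phi H^2\mu,\qquad 2\omega+3=\frac{3\Sigma}{u^2}.$$

Since $\phi$ is strictly monotonic, $\omega$ is a $C^1$ function of $\phi$ for $\tau>0$. Equations (4)–(6) hold, and hence so do equations (1)–(3). Also $\omega(\tau_1)=W(\tau_1)$, and $\omega\to\infty$ as $\tau\to0$.

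It remains to see that $\omega$ is monotonic. Equations (11) and (12) give

$$\chi\epsilon'=(c-Q)-2(1-c)\epsilon\chi+(2-c)(1-\epsilon^2)\chi^2 .$$

For $\epsilon<1$ we have $c-Q>(1-b)\epsilon^2$ and $2-c>1-c=(1-b)(1-\epsilon^2)\ge0$. It follows that

$$(c-Q)(2-c)(1-\epsilon^2)>(1-c)^2\epsilon^2 ,$$

so the quadratic in $\chi$ is positive. Since $\epsilon(\tau_1)<1$, $\epsilon$ decreases as $\tau$ decreases.

To make the present value of $\omega$ finite, increase $\mu(\tau_1)$ slightly. By continuous dependence, the solution still exists on $[0,\tau_1]$ with $\Sigma>0$. Now $\ell>0$, so $u(0)>0$, and Step 1 gives $u>0$ throughout. We have proved:

**Result 2.** *If $B>0$ on $[0,\tau_1]$ and condition (19) holds, the limit $W(\tau_1)$ cannot be lowered. There is a flat solution with $V=0$, $p=\gamma\rho$ and $q=Q$ in which $\omega$ increases with time from $W(\tau_1)$ to $+\infty$ at $t_0$. Solutions with finite $\omega(t_0)$ lie arbitrarily close to it.*

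### 3.4 Case II: $\dot\phi<0$ at Present

Here we assume $\omega(t_0)>0$. While $u<0$ and $\epsilon<1$, put $\xi=-\chi>0$. Equations (11) and (12) give

$$-\xi\epsilon'\ge-Q+2\epsilon\xi+2(1-\epsilon^2)\xi^2+b\mu, \tag{21}$$

$$-\xi\epsilon'\ge(b-Q)+2(1-b)\epsilon\xi+(2-b)(1-\epsilon^2)\xi^2 . \tag{22}$$

Thus $\epsilon$ decreases with $\tau$ and remains below $1$.

Suppose $u$ had a first zero at $\tau_*\le\tau_1$. Since $u$ is $C^1$ and $\omega$ is finite, $\xi\le C(\tau_*-\tau)$ for some constant $C$. Then $-\epsilon'\ge(b-Q)/\xi$ would have a divergent integral, which is impossible for $0<\epsilon<1$. So $u<0$ on all of $[0,\tau_1]$.

Dividing equation (22) by $\xi$ and using the inequality of arithmetic and geometric means, we get

$$-\epsilon'\ge2\sqrt{(b-Q)(2-b)(1-\epsilon^2)}+2(1-b)\epsilon . \tag{23}$$

Dropping the last term and integrating gives:

**Result 3.** *Assume (A1)–(A3), $\dot\phi(t_0)<0$ and $\omega_0=\omega(t_0)>0$. Then*

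$$2\int_0^{\tau_1}\sqrt{(b-Q)(2-b)}\;d\tau<\arcsin\sqrt{\frac{3}{2\omega_0+3}} . \tag{24}$$

The condition $\omega_0>0$ cannot be dropped. For constant $-\frac32<\omega<0$, equations (4)–(6) have the known flat vacuum solution [Levin, 1995] with $r=1/(1-\epsilon)$ and $q=-2/(\epsilon-1)$. It accelerates for infinitely many e-folds.

## 4 Model with Barotropic Fluid in the Background

We now take $V=0$, $k=0$ or $1$, and any fluid with $\rho\ge0$ and $p\ge0$. This includes dust, radiation and their mixtures. We assume only $\ddot a\ge0$, so that $Q=0$ and $b=\frac12$.

### 4.1 Limit at a Given Redshift

The solution of equations (13) is

$$A=\tfrac12(3e^\tau-3-2\tau),\qquad F=\tfrac32(1+2\tau-e^\tau),\qquad B=4+4\tau-3e^\tau,$$

with $g=1-2\tau$. Therefore

$$W(\tau)=\frac{(4+4\tau-3e^\tau)^2}{2(3e^\tau-3-2\tau)(1+2\tau-e^\tau)}, \tag{25}$$

which is the expression given in the Prelude. The first zero of $B$ is $\tau_c\approx0.961$, or $z\approx1.615$. Equations (13) give

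$$\frac{W'}{W}=2-\Big(\frac{4F}{B}+\frac{3B}{2F}\Big)-\Big(\frac{4A}{B}+\frac{B}{2A}\Big)\le2-2\sqrt6-2\sqrt2<0 .$$

So $W$ falls strictly from $\infty$ to $0$ on $(0,\tau_c)$. Some values of equation (25) are listed below.

| $z$ | 0.01 | 0.1 | 0.3 | 0.5 | 1 |
|---|---|---|---|---|---|
| $W$ | $5.10\times10^3$ | 59.0 | 7.83 | 2.94 | 0.479 |

Condition (19) holds strictly on all of $(0,\tau_c)$. For $\tau\le\frac12$ we have $3(e^\tau-1)\le4\tau$, which is $A\le F$. For $\tau\ge\frac12$ we have $g\le0$, so $B\le2F$ and $4A/B\ge2A/F$.

By Result 2, every value of $W$ is reached by a flat dust model with $q=0$. The limit is unchanged if strict acceleration is demanded, because $W$ and condition (19) depend continuously on a constant $Q<0$.

In Case II, equation (23) reads $-\epsilon'\ge\sqrt3\sqrt{1-\epsilon^2}+\epsilon$. The right hand side is at least $\sqrt3$ when $\epsilon\le\sqrt3/2$. When $\epsilon\ge\sqrt3/2$, equation (21) gives $-\epsilon'\ge2\epsilon\ge\sqrt3$. Hence $\sqrt3\,\tau_1<\epsilon(0)$, that is,

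$$\tau_1<(2\omega_0+3)^{-1/2}. \tag{26}$$

Equations (25) and (26) are the two alternatives stated in the Prelude.

### 4.2 Longest Period of Acceleration

Now suppose $\omega\ge\omega_*>0$ during the whole period. Let $N_*\in(0,\tau_c)$ be the root of $W(N_*)=\omega_*$, and put $\alpha=(2\omega_*+3)^{-1/2}<1/\sqrt3$.

In Case I, Result 1 and the monotonicity of $W$ give $\tau_1\le N_*$. In Case II, equation (26) gives $\tau_1<\alpha$. We show that $\alpha\le N_*$.

Write $e^\tau=1+\tau+\delta$. For $0<\tau<1/\sqrt3$ we have $0<\delta<\frac23\tau^2$, and so

$$2W=\frac{(1+\tau-3\delta)^2}{(\tau+3\delta)(\tau-\delta)}\ge\frac{(1+\tau-2\tau^2)^2}{\tau^2\left(1+\frac43\tau\right)}\ge\frac1{\tau^2}-3 .$$

The last step uses $(1+\tau-2\tau^2)^2-(1-3\tau^2)(1+\frac43\tau)=\frac23\tau+4\tau^4$. Thus $W(\alpha)\ge\omega_*$, and $\alpha\le N_*$. The first expression for $2W$ also gives $2W=\tau^{-2}[1+\tau+O(\tau^2)]$. Together with Result 2, this proves:

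**Result 4.** *Let $V=0$, $k=0$ or $1$, $\rho\ge0$, $p\ge0$ and $\omega\ge\omega_*>0$. Over all coupling functions, fluids and initial data, the least upper bound of the number of e-folds in a period with $\ddot a\ge0$ is the root $N_*\in(0,\tau_c)$ of $W(N_*)=\omega_*$. For large $\omega_*$,*

$$N_*=\frac{1}{\sqrt{2\omega_*+3}}+\frac{1}{2(2\omega_*+3)}+O(\omega_*^{-3/2}).$$

For $\omega_*=4\times10^4$, equation (25) gives $N_*<0.0036$. The observed acceleration has lasted about half an e-fold.

## 5 Model with GCG in the Background

Let $k=V=0$ and $p=-K/\rho^{\,n}$, with $K>0$ and $0\le n\le1$. Equation (3) gives

$$\rho=\left[K+Ce^{3(1+n)\tau}\right]^{1/(1+n)},\qquad \gamma=\frac p\rho=-\frac{K}{K+Ce^{3(1+n)\tau}},$$

where we take $C>0$. The function $\gamma(\tau)$ does not depend on the theory of gravity, and $-1<b<\frac12$.

GCG can accelerate the Universe by itself, with $q=b$ in general relativity. The question is how much the BD field can add. Suppose $q\le b-d$ for a constant $0<d\le1$. Then (A1)–(A3) hold with $Q=b-d$, and Results 1 and 3 apply. With $b_0=b(0)$, equations (13) give $A=d\,\tau+O(\tau^2)$ and $F=(2-b_0)\tau+O(\tau^2)$. In Case I, therefore,

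$$\omega(\tau)\le W(\tau)=\frac{3}{8d\,(2-b_0)\,\tau^2}\left[1+O(\tau)\right].$$

Since $A/F\to d/(2-b_0)<1$, condition (19) holds for all sufficiently small $\tau_1$, and the limit is then reached. The fluid in the solution of Result 2 obeys equation (3) with the same $\gamma(\tau)$, so its density is a constant multiple of the one above. Rescaling $\rho$ and $\phi$ by a common constant makes it exactly the given GCG. Choosing $Q<0$, we obtain flat accelerating GCG models with $V=0$ and arbitrarily large present $\omega$.

## 6 Model with Arbitrary Potential

We now drop (A1)–(A3), so that the potential, the fluid and the curvature are all arbitrary. Define

$$q_E=\tfrac12(\mu+3P)=\frac{\rho+3p-V}{6\phi H^2}.$$

This is the deceleration parameter which Einstein's equations would assign to the fluid and the potential, with gravitational coupling $1/\phi$ and the same $H$. Equation (5) reads

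$$q_E-q=u'+qu-\frac{2u^2}{\epsilon^2}.$$

We use the test function argument familiar from the theorem of Myers [1941]. Multiply by $f^2$, where $f$ is $C^1$ and $f(0)=f(\tau_1)=0$, and integrate by parts:

$$\int_0^{\tau_1}(q_E-q)f^2d\tau=\int_0^{\tau_1}\Big[-uf(2f'-qf)-\frac{2u^2f^2}{\epsilon^2}\Big]d\tau .$$

As a function of $uf$, the integrand on the right is at most $\frac{\epsilon^2}{8}(2f'-qf)^2$. This proves:

**Result 5.** *For every potential, fluid and curvature, and every such $f$,*

$$\int_0^{\tau_1}(q_E-q)f^2\,d\tau\le\int_0^{\tau_1}\frac{3}{2(2\omega+3)}\Big(f'-\frac q2f\Big)^2d\tau . \tag{27}$$

Suppose $\omega\ge\omega_*$ and $|q|\le q_m$, and take $f=\sin(\pi\tau/\tau_1)$. By the triangle inequality, the mean of $q_E-q$ with weight $f^2$ is at most

$$\frac{3}{2(2\omega_*+3)}\Big(\frac{\pi}{\tau_1}+\frac{q_m}{2}\Big)^2 .$$

For $\omega_*=4\times10^4$, $\tau_1=\frac12$ and $q_m=1$, this is less than $9\times10^{-4}$. Lasting acceleration at large $\omega$ must therefore come from a negative $\rho+3p-V$, as it does in general relativity.

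Finally we return to the closed solutions with large $\omega$ of Chakraborty [2009]. They have $a\propto t^m$ with $m\ge1$, and $\phi\propto t^\beta$ with $\beta=-2$ or $\beta=-2m$. For such power laws, equations (4) and (5) give

$$(2\omega+3)\beta^2=4m^2\kappa+(2m+\beta)(2+\beta)-6m^2(\mu+P).$$

The middle term vanishes for both values of $\beta$. Hence $\rho+p\ge0$ implies $2\omega+3\le m^2\kappa$. For the exponents $m\le3$ plotted there, $\omega\ge500$ requires $k/(aH)^2>111$. These solutions therefore have large $\omega$ only when they are very far from flat.

## 7 Discussion

We have studied how large the BD parameter can be when the BD field contributes to cosmic acceleration, with no power law assumption. We get the following.

(i) For a non-increasing potential and $\dot\phi(t_0)\ge0$, the parameter obeys $\omega\le3B^2/(8AF)$ at each redshift before the first zero of $B$. The limit is optimal whenever condition (19) holds. For $\dot\phi(t_0)<0$, the present value of $\omega$ already limits the duration, by equation (24).

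(ii) For $V=0$ and $p\ge0$, the limit is the closed expression (25), and it is optimal at every $z<1.61$. It is reached by flat models, so positive curvature gives no advantage.

(iii) In this setting, acceleration since $z=0.5$ is compatible with an arbitrarily large present $\omega$, even in a flat dust Universe. However, the Cassini limit then excludes Case II and forces $\omega<59$ at $z=0.1$ and $\omega<3$ at $z=0.5$. If $\omega$ stays above the Cassini limit, acceleration lasts less than $0.0036$ e-folds.

(iv) For arbitrary potential, fluid and curvature, the mean extra acceleration due to the BD field over a fixed period is at most of order $1/\omega_*$.

Open models and increasing potentials are covered only by equation (27), and we do not claim that it or equation (24) is optimal. All the results concern the homogeneous background. The solutions of Result 2 establish that the limit is exact, and are not proposed as fits to the observed expansion.
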